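\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Hcal}{\mathscr{H}}
\newcommand{\Mcal}{\mathscr{M}}
\newcommand{\Ocal}{\mathscr{O}}
\newcommand{\Jcal}{\mathscr{J}}
\newcommand{\Ccal}{\mathscr{C}}
\newcommand{\Ucal}{\mathscr{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\db}{\bar\partial}
\newcommand{\sm}{\mathrm{sm}}

\begin{document}
\title[The Diophantine problem for entire functions]{The Diophantine problem for entire functions: curves and surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hilbert's tenth problem for the ring of entire functions, with coefficients in $\Z[z]$, is open. The known partial results concern proper subrings and are negative. We prove that over the full ring the problem is decidable for all systems in two unknowns, and for all systems defining surfaces that are not of logarithmic general type. The analogous result holds for meromorphic functions. Moreover, no family of such systems defines the integers. The main ingredient is a Hasse principle for entire functions. We also establish this principle for nonsingular equations of degree at most $n$ in $n$ unknowns.
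\end{abstract}

\maketitle

\section{Introduction}

No algorithm decides whether a polynomial equation has an integer solution \cite{DPR,Mat}. A long-standing question is whether the same is true for the ring $\Hcal$ of entire functions of one variable $z$, or for its fraction field $\Mcal$, when the coefficients lie in $\Z[z]$; see \cite{PZ}. We give a positive solution to this decision problem for all curves and for all surfaces that are not of general type.

Let $R$ be $\Hcal$ or $\Mcal$, and put $K=\C(z)$. A \emph{system} is a finite set of polynomial equations and inequations, where $f\neq0$ means that $f$ is not the zero function. Its equations define an affine variety over $K$.

Let $X$ be an irreducible affine variety. If $R=\Hcal$, a \emph{model} of $X$ is a smooth variety with a projective birational morphism to $X$. If $R=\Mcal$, it is a smooth projective variety birational to $X$. We say that $X$ is of \emph{general type} if its models are of logarithmic general type. A system is \emph{tame} if each irreducible component of its variety over $\overline K$ is a point, a curve, or a surface not of general type.

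\begin{theorem}\label{ThmDec}
Let $R$ be $\Hcal$ or $\Mcal$. There is an algorithm which decides whether a given tame system with coefficients in $\Z[z]$ has a solution in $R$. In particular, solvability is decidable for
\begin{itemize}
\item[(i)] all systems in two unknowns, over $\Hcal$ and over $\Mcal$;
\item[(ii)] all equations of degree at most $3$ in three unknowns, over $\Hcal$;
\item[(iii)] all equations of degree at most $4$ in three unknowns, over $\Mcal$.
\end{itemize}
\end{theorem}

Neither the degree in $z$ nor the singularities are restricted. The result is also uniform in families.

\begin{theorem}\label{ThmDef}
Let $\Sigma(c)$ be a system with coefficients in $\Z[c_1,\dots,c_s,z]$. Let $T\subseteq\C^s$ be constructible over $\Q$, and suppose that $\Sigma(c)$ is tame for every $c\in T$. Then
$$
\{c\in T:\Sigma(c)\mbox{ has a solution in }R\}
$$
is constructible over $\Q$ and can be computed from $\Sigma$ and $T$. Hence any subset of $\C$ defined from such sets by Boolean operations and quantifiers over $\C$ is finite or cofinite.
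\end{theorem}

This is the opposite of what happens in the subrings studied so far. Consider the family of curves
\begin{equation}\label{Pell}
x^2-(z^2-1)y^2=1,\qquad y=c+(z-1)u .
\end{equation}
Over $\C[z]$ it is solvable exactly when $c\in\Z$, by Denef's work \cite{Denef}. Chompitaki, Garcia-Fritz, Pasten, Pheidas and Vidaux \cite{CGPPV} proved that this remains true over the ring of exponential polynomials. Pasten \cite{Pasten} used a related family of curves to define $\Z$ in the entire functions of bounded order; see also \cite{GFP}. The first-order theory of $\Hcal$ is undecidable as well \cite{Robinson}. Nevertheless, by Theorem \ref{ThmDef}, no family of curves defines $\Z$ in $\Hcal$, and neither does a family of surfaces not of general type.

Both theorems rest on the following dichotomy. For $a\in\C$, put $R_a=\C[[z-a]]$ if $R=\Hcal$, and $R_a=\C((z-a))$ if $R=\Mcal$. A \emph{local solution at $a$} is a point of the smooth locus $X^\sm$ of the $K$-variety $X$ with coordinates in $R_a$.

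\begin{theorem}\label{ThmKey}
Let $X\subseteq\A^N_K$ be a geometrically integral curve, or a geometrically integral surface not of general type. Then at least one of the following holds.
\begin{itemize}
\item[(A)] If there is a local solution at every $a\in\C$, then $X^\sm$ has points with coordinates in $R$. These points approximate, to any order, prescribed local solutions at any finite set of places.
\item[(B)] There are a dense open set $X^\circ\subseteq X$, a regular function $g\notin K$ on $X^\circ$, and an integer $e$ with the following property. For each point $x$ of $X^\circ$ with coordinates in $R$, the function $g(x)$ is rational of degree at most $e$.
\end{itemize}
\end{theorem}

The proof gives (A) unless $X$ maps onto a hyperbolic orbifold curve. This is the dividing line suggested by Campana's theory of special varieties \cite{Cam04}. Our criterion for (A) applies in every dimension, and it yields an integral counterpart of Tsen's theorem.

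\begin{theorem}\label{ThmHyp}
Let $n\ge2$, and let $P\in\Hcal[x_1,\dots,x_n]$ have degree $d$ with $1\le d\le n$. Suppose that the projective closure of $\{P=0\}$ and its section at infinity are smooth over $\Mcal$. Then $P=0$ has a solution in entire functions if and only if it has a solution in $\C[[z-a]]$ for every $a\in\C$. For such equations with coefficients in $\Z[z]$, solvability in $\Hcal$ is decidable.
\end{theorem}

We do not settle Hilbert's tenth problem for $\Hcal$ in full. In three unknowns, the remaining case is that of surfaces of general type. For these, Vojta's conjectures predict alternative (B).

The closest earlier work on the analytic side belongs to Oka theory. Buzzard and Lu \cite{BL} studied surfaces dominable by $\C^2$. Alarc\'on and Forstneri\v c \cite{AF} proved Runge approximation for maps into a fixed manifold that is densely dominable by tubes of lines. Further criteria appear in \cite{ADGWX}, and K3 surfaces are treated in \cite{K3}. For sections of rationally connected fibrations, see \cite{BW,DGX}. We need sections of families that may degenerate, need not be proper, and need not be rationally connected.

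Section \ref{SecSections} constructs these sections. We concentrate the $\db$-derivative of a smooth section on small discs, as in Gournay's grafting method \cite{Gournay}, and then remove it along slits. The use of rapidly alternating vector fields and their brackets comes from control theory. Section \ref{SecApprox} converts the construction into a Hasse principle. Section \ref{SecGrowth} treats hyperbolic orbifold curves by Grauert's method \cite{Grauert}. The degeneracy result there is known \cite{Cam05,KPS,Yamanoi}; we include a proof because we need bounds that are computable and uniform. Section \ref{SecSurfaces} proves Theorem \ref{ThmKey}, and Section \ref{SecLogic} gives the algorithm.

\medskip
\noindent\textbf{Notation and basic facts.}
\begin{itemize}
\item The field $K$ is algebraically closed in $\Mcal$.

\item $K_a$ is the field of meromorphic germs at $a$, with the $(z-a)$-adic topology. On a smooth irreducible variety, the $K_a$-points of a nonempty Zariski open set are dense among all $K_a$-points. Smooth morphisms are open on $K_a$-points. By Artin's approximation theorem, convergent solutions are dense among formal ones.

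\item A \emph{special curve} is a smooth curve which, over an algebraic closure, is $\PP^1$, $\A^1$, $\G_m$, or a projective curve of genus one.

\item A smooth variety $U$ over $K$ spreads out to a smooth family $\Ucal\to\C\setminus S$, with $S$ finite. A point of $U(\Mcal)$ is \emph{$S$-integral} if it is a holomorphic section of $\Ucal$. We say that $U$ has \emph{strong approximation} if, for every sufficiently large finite $S$, the $S$-integral points are dense in $\prod_{a\in S}U(K_a)$. This does not depend on the choice of $\Ucal$.
\end{itemize}

\section{Holomorphic sections}\label{SecSections}

Let $p\colon M\to\C$ be a holomorphic submersion, and let $S\subseteq\C$ be closed and discrete. Let $M^\circ$ be the complement of a closed analytic subset of $p^{-1}(\C\setminus S)$.

A \emph{flow} consists of a holomorphic map $q\colon V\to M$ from a complex manifold, and a complete holomorphic vector field $\xi$ on $V$. We require that $\xi$ annihilate $p\circ q$ and that $q^{-1}(M^\circ)\to M^\circ$ be a covering. Local inverses of $q$ turn $\xi$ into vertical vector fields on open subsets of $M^\circ$, which we call its \emph{branches}. We write $\varphi^\xi_t$ for the time-$t$ map of a vector field $\xi$.

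\begin{theorem}\label{ThmSection}
Suppose that the following conditions hold.
\begin{itemize}
\item[(H1)] $M^\circ\to\C\setminus S$ is a $C^\infty$ fibre bundle with nonempty connected fibres.
\item[(H2)] At every point of $M^\circ$, the branches of flows and their iterated Lie brackets span the vertical tangent space.
\item[(H3)] Over some disc around each $a\in S$ there is a holomorphic section that meets $M^\circ$.
\end{itemize}
Then $p$ has a holomorphic section over $\C$.
\end{theorem}

We write $\db=\partial/\partial\bar z$. The symbol $\B$ denotes a ball around $0$ in $\C^n$, which we shrink when necessary.

\begin{lemma}\label{LemStable}
Let $L$ be a closed disc. Let $P$ and $P_1,P_2,\dots$ be uniformly bounded smooth maps from a neighbourhood of $L\times\B$ to $\C^n$, holomorphic in the variable $w\in\B$. Assume that $P(z,0)=0$ on $L$, and that $P_m(\cdot,w)\to P(\cdot,w)$ weakly in $L^2(L)$ for each $w$. Then, for large $m$, the equation $\db w=P_m(z,w)$ has a smooth solution $w_m$ on the interior of $L$, and $w_m\to0$ uniformly.
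\end{lemma}

\begin{proof}
Holomorphic vector bundles on a disc are trivial. So there is a smooth invertible matrix $G(z)$ with $\db G=\partial_wP(z,0)\,G$. After the substitution $w=Gw'$, we may assume that $P(z,w)=O(|w|^2)$.

Let $\mathcal T$ be the Cauchy transform on $L$. It is a right inverse of $\db$ and is bounded from $L^\infty$ to $C^{1/2}$. It takes uniformly bounded, weakly convergent sequences to uniformly convergent ones. Choose $c$ bounding the $C^{1/2}$-norm of all the functions $\mathcal T[P_m(z,w(z))]$, for continuous $w\colon L\to\B$. The set
$$
\mathcal K_\epsilon=\{w:\ \|w\|_\infty\le\epsilon,\ \|w\|_{C^{1/2}}\le c\}
$$
is convex, and compact in the uniform topology.

By Cauchy's estimates, the $P_m$ are uniformly Lipschitz in $w$ near $0$. Approximating $w\in\mathcal K_\epsilon$ by step functions shows that $P_m(z,w(z))\to P(z,w(z))$ weakly. Hence $\mathcal T[P_m(\cdot,w)]\to\mathcal T[P(\cdot,w)]$ uniformly on $L$. By compactness and the Lipschitz bound, the convergence is also uniform in $w\in\mathcal K_\epsilon$.

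The limit has sup norm $O(\epsilon^2)$. Thus, for small $\epsilon$ and then large $m$, the map $w\mapsto\mathcal T[P_m(\cdot,w)]$ preserves $\mathcal K_\epsilon$. Schauder's theorem gives a fixed point, which is smooth in the interior by elliptic regularity. Finally, let $\epsilon\to0$.
\end{proof}

For a smooth section $\sigma$ of $p$, the derivative $\db\sigma$ is a vertical vector field along $\sigma$. If $\sigma$ is defined near $L$, then over a neighbourhood of $L$ there is a smooth fibre-preserving chart $\Phi(z,w)$, holomorphic in $w\in\B$, with $\Phi(z,0)=\sigma(z)$. To obtain it, trivialize the vertical tangent bundle along $\sigma$. Take local fibre coordinates centred at $\sigma$ whose differentials give this trivialization, and patch them by a partition of unity in $z$. In this chart,
\begin{equation}\label{EqChart}
\db\,\Phi(z,w(z))=\partial_w\Phi\cdot\big(\db w-Q(z,w)\big),
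\end{equation}
where $Q$ is smooth, and holomorphic in $w$. We write $\hat\xi(z,w)$ for the expression of a vertical field $\xi$ in the chart.

\begin{proposition}\label{PropRunge}
Assume \textup{(H2)}. Let $L$ be a closed disc, and let $A\subseteq\operatorname{int}L$ be a finite disjoint union of closed discs. Let $\sigma$ be a smooth section near $L$, holomorphic near $A$, such that $\sigma(L\setminus\operatorname{int}A)\subseteq M^\circ$. Let $L'$ be a closed disc with $A\subseteq L'\subseteq\operatorname{int}L$. Then $\sigma$ is a uniform limit on $A$ of sections holomorphic near $L'$.
\end{proposition}

\begin{proof}
Let $\Xi_0$ be the set of branches of flows. Obtain $\Xi_{k+1}$ from $\Xi_k$ by adding all fields $(\varphi_t^\xi)_*\eta$ with $\xi\in\Xi_0$, $\eta\in\Xi_k$ and $t$ real, on their natural domains. Up to sign, the bracket $[\xi_1,[\dots,[\xi_k,\eta]\dots]]$ is a mixed derivative at $t_1=\dots=t_k=0$ of
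$$
(\varphi^{\xi_1}_{t_1})_*\cdots(\varphi^{\xi_k}_{t_k})_*\eta .
$$
By (H2) and compactness, some $\Xi_k$ therefore spans the vertical tangent spaces along $\sigma(L\setminus\operatorname{int}A)$. A partition of unity gives
\begin{equation}\label{EqType}
\db\sigma=\sum_{j=1}^r\beta_j(z)\,\xi_j(\sigma)\quad\mbox{on }L,\qquad \xi_j\in\Xi_k .
\end{equation}
Here $\beta_j$ is smooth and vanishes near $A$, and $\xi_j$ is defined near $\sigma(\operatorname{supp}\beta_j)$. We say that a section satisfying \eqref{EqType} and the hypotheses of the proposition has \emph{type $k$}. We shall modify $\sigma$ finitely many times, each time shrinking $L$ by an arbitrarily small amount.

\smallskip
\emph{Step 1: separating the fields.} Choose smooth functions $\chi_1,\dots,\chi_r$ of integral one, supported in disjoint closed discs inside the open unit square. Extend them periodically. Then $\beta_j(z)\chi_j(mz)$ is bounded and converges weakly to $\beta_j$. This remains true after discarding the small discs not contained in $\operatorname{int}L$. Call the resulting functions $\beta_{j,m}$. In the chart along $\sigma$, apply Lemma \ref{LemStable} to
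$$
P=Q+\sum_j\beta_j\hat\xi_j,\qquad P_m=Q+\sum_j\beta_{j,m}\hat\xi_j .
$$
We have $P(z,0)=0$ by \eqref{EqChart} and \eqref{EqType}. The lemma gives sections of type $k$ arbitrarily close to $\sigma$. After renumbering, we may thus assume that the $\beta_j$ are supported in pairwise disjoint closed discs $D_j\subseteq\operatorname{int}L\setminus A$, and that $\xi_j$ is defined near $\sigma(D_j)$.

\smallskip
\emph{Step 2: lowering the type.} Suppose that $k\ge1$ and $\xi_j=(\varphi^\xi_t)_*\eta$, with $\xi\in\Xi_0$ and $\eta\in\Xi_{k-1}$. Take a smooth function $0\le\chi\le1$, equal to $1$ near $D_j$ and supported in a slightly larger disc. On that disc, replace $\sigma$ by $\tau=\varphi^\xi_{-t\chi}(\sigma)$. Then
$$
\db\tau=-t(\db\chi)\,\xi(\tau)+\beta_j\,\eta(\tau).
$$
Doing this for every $j$ with $\xi_j\notin\Xi_{k-1}$ gives a section of type $k-1$ that equals $\sigma$ near $A$. By alternating Steps 1 and 2, we reach a section of type $0$ with disjoint discs $D_j$.

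\smallskip
\emph{Step 3: removing the discs.} Join each $D_j$ by an arc to a point just outside $L$, so that the resulting sets are disjoint from each other and from $A$. Choose thin connected neighbourhoods $N_j'\Subset N_j$ of these sets. We take the $N_j$ simply connected, disjoint from each other and from $A$, and such that $\sigma(\overline{N_j})\subseteq M^\circ$.

The Cauchy transform $u_j$ of $\beta_j$ is holomorphic off $D_j$. The compact set $L\setminus N_j'$ has connected complement. By Runge's theorem, there are polynomials $g_{j,m}$ converging uniformly to $u_j$ on it. Let $\psi_j$ be smooth, supported in $N_j$, and equal to $1$ on $N_j'$. Put $\theta_{j,m}=\psi_j(u_j-g_{j,m})$. Then
$$
\db\theta_{j,m}=\beta_j+(u_j-g_{j,m})\,\db\psi_j\longrightarrow\beta_j\quad\mbox{uniformly on }L .
$$

Let $(V_j,q_j,\zeta_j)$ be the flow of which $\xi_j$ is a branch. For small $\B$, the restriction of $\Phi$ to $N_j\times\B$ takes values in $M^\circ$. It therefore lifts to a map $\Phi_j$ into $V_j$. We choose the lift that induces $\xi_j$ over $D_j$. This extends $\hat\xi_j$ to $N_j\times\B$. Lemma \ref{LemStable} now gives solutions $w_m\to0$ of
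$$
\db w=Q(z,w)+\sum_j(\db\theta_{j,m})\,\hat\xi_j(z,w).
$$
The map $F_j=\Phi_j(z,w_m(z))$ satisfies $\db F_j=(\db\theta_{j,m})\,\zeta_j(F_j)$. Since $\zeta_j$ is complete, the map $\varphi^{\zeta_j}_{-\theta_{j,m}}(F_j)$ is defined however large $\theta_{j,m}$ may be. It is holomorphic by the chain rule. On $\operatorname{int}L$, set
$$
f_m=q_j\big(\varphi^{\zeta_j}_{-\theta_{j,m}}(F_j)\big)\ \mbox{ over }N_j,\qquad f_m=\Phi(z,w_m(z))\ \mbox{ elsewhere}.
$$
These are holomorphic sections of $p$, and they converge to $\sigma$ on $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSection}]
We construct holomorphic sections $f_k$ near $\{|z|\le k\}$ that meet $M^\circ$, starting from a germ $f_0$.

The section $f_k$ lies in $M^\circ$ outside a countable set. So it maps the boundary of some slightly larger closed disc $A_0$ into $M^\circ$. Choose a concentric disc $L$ of radius greater than $k+1$, with $A_0\subseteq\operatorname{int}L$ and $S\cap\partial L=\emptyset$. Around each point of $S\cap L\setminus A_0$, choose a small closed disc whose boundary is mapped into $M^\circ$ by the section in (H3). Let $A$ be the disjoint union of these discs and $A_0$.

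The set $L\setminus\operatorname{int}A$ deformation retracts onto the union of $\partial A$ and finitely many connecting arcs. By (H1), the sections over $A$ extend to a smooth section $\sigma$ as in Proposition \ref{PropRunge}. That proposition gives $f_{k+1}$ arbitrarily close to $f_k$ on $A_0$. In particular, $f_{k+1}$ meets $M^\circ$. Choose the errors summable in a complete metric on $M$. Then the $f_k$ converge to the required section.
\end{proof}

\section{Approximation and the Hasse principle for hypersurfaces}\label{SecApprox}

Let $U$ be a smooth, geometrically connected variety over a field $k$ of characteristic zero. An \emph{algebraic flow} on $U$ consists of
\begin{itemize}
\item a smooth commutative group scheme $V\to T$ with connected fibres, over a smooth irreducible $k$-variety $T$;
\item a translation-invariant vector field along its fibres;
\item a dominant, generically finite morphism $q\colon V\to U$.
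\end{itemize}
We call $U$ \emph{flow-connected} if the branches of finitely many algebraic flows, together with their iterated brackets, span the tangent space at a general geometric point. Since $T$ need not be geometrically connected, this can be checked over $\overline k$. Special curves and abelian varieties are flow-connected.

\begin{proposition}\label{PropLift}
Let $U\to B$ be a dominant morphism of irreducible complex varieties with flow-connected generic fibre. There is a dense open set $B^\circ\subseteq B$ with the following property.

Let $S\subseteq\C$ be closed and discrete, and let $b\in B(\Mcal)$ map $\C\setminus S$ holomorphically into $B^\circ$. For each $a\in S$, let $W_a\subseteq U_b(K_a)$ be open and nonempty. Then there is $u\in U_b(\Mcal)$ which maps $\C\setminus S$ holomorphically into $U$ and belongs to every $W_a$.

In particular, flow-connected varieties over $K$ have strong approximation.
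\end{proposition}

\begin{proof}
Spread out the flows over a smooth open set $B^\circ$. After shrinking $B^\circ$, all the varieties involved are smooth over it. Shrinking further, we find a Zariski open set $U^\circ\subseteq U$ such that
\begin{itemize}
\item the maps $q$ are finite \'etale over $U^\circ$;
\item the branches and their brackets span all vertical tangent spaces of $U^\circ$;
\item $U^\circ\to B^\circ$ is a $C^\infty$ fibre bundle with nonempty connected fibres.
\end{itemize}
For the last condition, use a relative normal crossings compactification and Ehresmann's theorem. Invariant vector fields on complex Lie groups are complete. Pulling back by $b$ therefore gives a submersion $M'\to\C\setminus S$ satisfying (H1) and (H2).

Fix $a\in S$, put $t=z-a$, and choose $u_a\in W_a\cap U_b^\circ(K_a)$. An affine neighbourhood of $u_a$ in $U_b$ is given by equations $F(y,y')=0$ over $K_a$, with $\partial F/\partial y'$ invertible. Substitute
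$$
y=y(u_a)+t^{m}w,\qquad y'=y'(u_a)+t^{l}w',\qquad 1\ll l\ll m .
$$
After multiplication by $t^{-l}(\partial F/\partial y')(u_a)^{-1}$, the equations become
$$
w'+tH(t,w,w')=0,
$$
with $H$ holomorphic. Solving for $w'$ gives a fibre-preserving open embedding
$$
(D_a\setminus\{a\})\times\B\longrightarrow M',
$$
where $D_a$ is a small disc around $a$. It is meromorphic along $t=0$. For suitable $l$ and $m$, it takes every holomorphic germ $w(t)\in\B$ to a point of $W_a$.

Glue $D_a\times\B$ to $M'$ along this embedding, for every $a\in S$. The result is a submersion $M\to\C$, and the sections $w=0$ verify (H3). Theorem \ref{ThmSection} gives $u$. For the last assertion, take $B=\A^1$ and $b=z$.
\end{proof}

\begin{lemma}\label{LemHyp}
Let $n\ge2$, and let $U\subseteq\A^n_k$ be a hypersurface of degree $d\le n$. If its closure $\overline U\subseteq\PP^n$ and its section at infinity $D$ are smooth, then $U$ is flow-connected.
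\end{lemma}

\begin{proof}
We may take $k=\C$ and $d\ge2$. If $d<n$, the generic fibre of a general linear projection $U\to\A^{n-d}$ satisfies the same hypotheses in $\A^d$. Its flows spread out to flows on $U$. The tangent spaces to the fibres of finitely many such projections span $T_U$ at a general point. So we may assume that $d=n$.

For $n=2$ we have $U\simeq\G_m$. In general, a line or conic not contained in $D$ meets $D$ in at most two points. A family of such curves which covers $U$ generically finitely thus gives an algebraic flow. For $n=3$, two distinct pencils of conics on the cubic surface suffice.

Let $n\ge4$. It is classical that $\overline U$ is covered by lines or conics; we recall the argument. Take a smooth plane conic $\Gamma=\{Q=x_3=\dots=x_n=0\}$, with parameter $t$. Consider the hypersurface $QG+\sum_{i\ge3}x_iG_i=0$ of degree $n$, where $G,G_3,\dots,G_n$ restrict to $1,t^4,t^6,\dots,t^{2n-2}$ on $\Gamma$. It is smooth along $\Gamma$. The induced map
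$$
H^0\big(\PP^1,\Ocal(3)\oplus\Ocal(1)^{n-2}\big)\longrightarrow H^0\big(\PP^1,\Ocal(2n-1)\big)
$$
is bijective, so $\Gamma$ is a free curve in this hypersurface. Hence a general hypersurface of degree $n$ is covered by conics. The claim follows by specialization.

We obtain a flow $q\colon T\times\G_m\to U$. After shrinking $T$, it extends to $\bar q\colon T\times\PP^1\to\overline U$. As $K_{\overline U}+D\sim0$, there is a nowhere vanishing logarithmic volume form on $\overline U$. Its pullback has the form $\eta\wedge dt/t$, with $\eta$ a nonzero form on $T$. Shrink $T$ so that $\eta$ has no zeros. Then $\bar q$ induces an isomorphism on logarithmic cotangent bundles. Taking residues shows that $T\times\{0\}$ and $T\times\{\infty\}$ are \'etale over $D$. In particular, $\bar q$ is quasi-finite.

The branches of the flow and their brackets generate an algebraic foliation. Suppose that its codimension $r$ is positive, so that $0<r<n-1$. The determinant of its conormal sheaf has a saturation
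$$
\mathscr L\subseteq\Omega^r_{\overline U}(\log D),
$$
which is a line subbundle outside a set of codimension two. A general fibre $\PP^1$ avoids the preimage of that set. The pulled-back foliation contains $t\partial_t$, so it is generically pulled back from $T$. Consequently $\bar q^*\mathscr L$ is trivial on a general fibre. Since $\operatorname{Pic}\overline U=\Z$, the bundle $\mathscr L$ is trivial.

This gives a nonzero global logarithmic $r$-form. But $H^0(\Omega^r_{\overline U})=0$ by the Lefschetz theorem, so its residue is nonzero. For $r\ge2$ this is impossible, as $H^0(\Omega_D^{r-1})=0$ by the same theorem. For $r=1$ it is impossible because $D$ is ample. Thus $r=0$.
\end{proof}

\begin{proof}[Proof of the Hasse principle in Theorem \ref{ThmHyp}]
The coefficients of $P$ define an entire map $b$ into an affine space. Let $B$ be the Zariski closure of its image, so that $\C(B)\subseteq\Mcal$. By Lemma \ref{LemHyp}, the universal hypersurface over $B$ has flow-connected generic fibre. Apply Proposition \ref{PropLift} with $S=b^{-1}(B\setminus B^\circ)$. For $W_a$, take the set of solutions holomorphic at $a$. It is open, and it is nonempty whenever a formal solution exists. The converse implication is immediate.
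\end{proof}

\section{Growth}\label{SecGrowth}

Let $C$ be a smooth, projective, geometrically connected curve over $K$. Let
$$
\Delta=\sum_P\left(1-\frac1{m_P}\right)P,\qquad m_P\in\{1,2,\dots,\infty\},
$$
where $P$ runs over the closed points and almost all $m_P$ equal $1$. Write $|\Delta|$ for the support of $\Delta$. Spread out $C$ to a smooth projective family $\Ccal\to\C\setminus S$, with $S$ finite, in which the closure of $|\Delta|$ is \'etale over the base.

A point $b\in C(\Mcal)$ outside $|\Delta|$ is \emph{$\Delta$-integral} if, away from $S$, each of its intersections with the closure $\overline P$ has multiplicity at least $m_P$. For $m_P=\infty$, this means that there are no such intersections.

\begin{proposition}\label{PropGrowth}
Suppose that $\deg(K_C+\Delta)>0$, and let $g\in K(C)\setminus K$. There are a dense open set $C^\circ\subseteq C$ and an integer $e$ such that $g(b)$ is a rational function of degree at most $e$ for every $\Delta$-integral $b\in C^\circ(\Mcal)$.
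\end{proposition}

Throughout the proof we discard finitely many closed points of $C$ as needed. We use the Nevanlinna characteristic $T(r,\cdot)$. An irreducible algebraic relation between two nonconstant functions $g,h$ on a curve gives
\begin{equation}\label{EqHeights}
T(r,g(b))\le c\,T(r,h(b))+O(\log r).
\end{equation}
When the values are rational functions, it gives $\deg g(b)\le c\,(1+\deg h(b))$. The constant $c$ is computable from the degrees in the relation.

Put $F=K(C)$. Let $\delta\colon F\to F[w]$ be the derivation which extends $d/dz$ and sends $g$ to a new variable $w$. For a closed point $P$ with uniformizer $x$, define
$$
\Jcal_P=\Big\{\sum_j h_j\,(\delta x/x)^j:\ h_j\in F,\ \operatorname{ord}_Ph_j\ge j/m_P\Big\}.
$$
Changing $x$ multiplies $\delta x/x$ by a unit and adds an element of $\Ocal_P$. So $\Jcal_P$ does not depend on $x$. If $m_P=1$, it equals $\Ocal_P[\delta x]$.

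These rings form a sheaf $\Jcal$ of finitely generated $\Ocal_C$-algebras. Let $J\to C$ be its relative spectrum. A point $b\in C(\Mcal)$ outside $|\Delta|$ has a \emph{jet} $b^{(1)}\in J(\Mcal)$, defined by $(\delta h)(b^{(1)})=h(b)'$.

\begin{lemma}\label{LemJet}
Let $Y\subseteq J$ be a closed subvariety, and let $\rho\in\Ocal(Y)$. Let $b$ be $\Delta$-integral, with $b^{(1)}\in Y(\Mcal)$. Apart from finitely many such $b$, the following hold.
\begin{itemize}
\item[(i)] If $b\in C(K)$, then $\deg\rho(b^{(1)})$ is bounded independently of $b$.
\item[(ii)] If $b\notin C(K)$, then $T(r,\rho(b^{(1)}))=O(\log r+\log T(r,g(b)))$ outside a set of $r$ of finite measure.
\end{itemize}
\end{lemma}

\begin{proof}
Choose sections $s_i$ of an ample line bundle, without common zeros, such that each $C_i=\{s_i\ne0\}$ has an \'etale coordinate $x_i$. We can arrange that $C_i$ either misses $|\Delta|$ or contains just one point $P$ of $|\Delta|$, cut out by $x_i$. Put $m_i=1$ in the first case and $m_i=m_P$ in the second. Since $J$ is affine over $C_i$, we can write
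\begin{equation}\label{EqRho}
\rho=\sum_{j=0}^{N}h_{ij}\,x_i^{\lceil j/m_i\rceil}(\delta x_i/x_i)^j\quad\mbox{over }C_i,\qquad h_{ij}\in\Ocal(C_i).
\end{equation}
The $s_i$ define a finite morphism. Hence $h_{ij}$ and $x_i$ are integral over the $K$-algebra generated by the ratios $s_l/s_i$.

Enlarge $S$, independently of $b$, to contain the poles of the coefficients of these integral equations. Enlarge it also so that the charts spread out and, when $m_i>1$, the function $x_i$ cuts out $\overline P$ in its chart.

Given $a\notin S$, choose $i$ such that all the functions $(s_l/s_i)(b)$ are holomorphic at $a$. Then so are $h_{ij}(b)$ and $x_i(b)$. The order of $x_i(b)$ at $a$ is either $0$ or at least $m_i$. By \eqref{EqRho}, the function $\rho(b^{(1)})$ is holomorphic at $a$.

Next, at each $z$ choose $i$ for which $|s_i(b(z))|$ is largest. The integral equations and \eqref{EqRho} give
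$$
|\rho(b^{(1)})(z)|\le\Big(\sum_l|r_l(z)|\Big)\max_i\left(1+\left|\frac{x_i(b)'}{x_i(b)}(z)\right|\right)^{N},
$$
with finitely many $r_l\in K$ independent of $b$. Logarithmic derivatives have simple poles, so the poles of $\rho(b^{(1)})$ in $S$ have bounded order. If $b\in C(K)$, the same estimate bounds the pole at infinity, proving (i). Assertion (ii) follows from the lemma on the logarithmic derivative and \eqref{EqHeights}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropGrowth}]
Call a function attached to $b$ \emph{small} if it satisfies the bounds of Lemma \ref{LemJet}. It suffices to show that $g(b)$ is small. Indeed, if $b\notin C(K)$, then $g(b)$ is transcendental, so $T(r,g(b))/\log r\to\infty$. This is incompatible with the bound (ii) for $g(b)$.

\smallskip
\emph{Case 1.} Suppose that $d/dz$ extends to a derivation $\delta_0$ of $F$ which preserves every $\Ocal_P$, and also its maximal ideal when $P\in|\Delta|$.

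The Kodaira--Spencer class of the hyperbolic pair $(C,|\Delta|)$ then vanishes. So the pair becomes constant over a finite extension of $K$. Since $H^0(C,T_C(-|\Delta|))=0$, the derivation $\delta_0$ is the one that kills the functions on the constant curve. Take a nonconstant function on that curve. Its minimal polynomial over $F$ has a coefficient $h\notin K$, and $\delta_0h=0$.

For sufficiently divisible $j$, choose independent sections $\omega_0,\omega_1$ of $j(K_C+\Delta)$. If $\omega_i=f_i\,(dx)^j$ locally, then
$$
\rho_i=f_i\,(\delta x-\delta_0x)^j
$$
defines a global section of $\Jcal$. If $\rho_0(b^{(1)})\neq0$, then $(\omega_1/\omega_0)(b)$ is small by Lemma \ref{LemJet}. Otherwise, apart from finitely many $b$, we have $x(b)'=(\delta_0x)(b)$, and so $h(b)$ is constant. In either case \eqref{EqHeights} shows that $g(b)$ is small.

\smallskip
\emph{Case 2.} Suppose that there is no such derivation. Filter $\Jcal$ by the degree in $w$. The $j$-th graded piece is $\Ocal_C(jK_C+\lfloor j\Delta\rfloor)$. If $E$ is the polar divisor of $g$, then Riemann--Roch gives
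$$
\chi\big(\Jcal_{\le N}(-E)\big)=\tfrac12N^2\deg(K_C+\Delta)+O(N).
$$
So there is $\rho_0\ne0$ such that both $\rho_0$ and $g\rho_0$ are regular on $J$. If $\rho_0(b^{(1)})\neq0$, then $g(b)$ is small. Otherwise, apart from finitely many $b$, the jet lies on one of the finitely many components $Y$ of $\{\rho_0=0\}$ that dominate $C$.

We claim that each such curve $Y$ is affine. If not, it is proper, hence finite over $C$. Then
$$
\delta_0h=\frac1{[K(Y):F]}\operatorname{Tr}_{K(Y)/F}\big(\delta h|_Y\big)
$$
is a derivation of $F$ which extends $d/dz$ and preserves every $\Ocal_P$. Let $x$ be a uniformizer at $P\in|\Delta|$. The elements of $\Jcal_P$ are integral over $\Ocal_P$ on $Y$. Thus every extension of $\operatorname{ord}_P$ to $K(Y)$ takes a value at least $1-1/m_P>0$ on $\delta x$. It follows that $\operatorname{ord}_P\delta_0x\ge1$, contrary to our assumption.

We can therefore choose $\rho\in\Ocal(Y)$ transcendental over $K$. By Lemma \ref{LemJet}, $\rho(b^{(1)})$ is small. Applying \eqref{EqHeights} on $Y$ shows that $g(b)$ is small.
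\end{proof}

\section{Surfaces and proof of Theorem \ref{ThmKey}}\label{SecSurfaces}

We first treat orbifold curves that are not hyperbolic, keeping the notation of Section \ref{SecGrowth}.

\begin{lemma}\label{LemOrb}
Suppose that $\deg(K_C+\Delta)\le0$. Consider the points $b\in C(\Mcal)$ whose intersection multiplicities with each $\overline P$, away from $S$, are divisible by $m_P$. When $m_P=\infty$, no such intersections are allowed. These points are dense in $\prod_{a\in S}C(K_a)$.
\end{lemma}

\begin{proof}
Take local points $b_a$ outside $|\Delta|$, for $a\in S$. If $C\setminus|\Delta|$ is special, apply strong approximation to it. At any additional places required, we approximate holomorphic local sections.

Otherwise, a fibre of $\Ccal$ is a spherical or Euclidean orbifold with at least three marked points. Its orbifold fundamental group has a torsion-free characteristic subgroup of finite index. The corresponding cover is a special curve, ramified to order exactly $m_P$ at the marked points of finite multiplicity.

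Let $\Ccal'$ be the complement of the closure of $|\Delta|$ in $\Ccal$, and let $\Gamma$ be the fundamental group of a fibre of $\Ccal'$. We have an exact sequence
$$
1\to\Gamma\to\pi_1(\Ccal')\to\pi_1(\C\setminus S)\to1 .
$$
The preimage $N\subseteq\Gamma$ of the characteristic subgroup is normal in $\pi_1(\Ccal')$, because monodromy preserves the multiplicities. The group $\pi_1(\C\setminus S)$ is free on loops $\gamma_a$ around the points $a\in S$. Lift each $\gamma_a$ to a loop freely homotopic to the image under $b_a$ of a small circle. By freeness, these lifts define a splitting of the sequence.

The image of the splitting and $N$ generate a subgroup of finite index that meets $\Gamma$ in $N$. By the Riemann existence theorem, it defines an algebraic cover of $\Ccal'$ with connected fibres. Extend this cover by normalization over the $\overline P$ with $m_P<\infty$. We get a smooth family of special curves over $\C\setminus S$, ramified to order $m_P$ along $\overline P$. By construction, every $b_a$ lifts to it. Apply strong approximation to this family as in the first paragraph, and project to $C$.
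\end{proof}

\begin{lemma}\label{LemClass}
Let $X$ be a geometrically integral affine surface, not of general type, over a field $k$ of characteristic zero. Then $X$ has a model $U$ which is flow-connected, or which admits a dominant morphism $\pi\colon U\to C$ to a smooth projective curve whose generic fibre is a special curve.
\end{lemma}

\begin{proof}
We first show that some model, over $\overline k$, is an abelian surface or is covered by a family of images of special curves.

Let $R=\Mcal$. If $X$ is geometrically birational to an abelian surface, take its minimal model, which is defined over $k$. Every other projective surface not of general type is birationally ruled, elliptic, or K3. Projective K3 surfaces are covered by curves of genus one \cite[Chapter 13]{Huy}.

Let $R=\Hcal$, and let $U$ be a model, with logarithmic Kodaira dimension $\bar\kappa$. If $\bar\kappa=-\infty$, then $U$ is covered by images of $\A^1$ \cite[Theorem 1.1]{KMc}. If $\bar\kappa=1$, use the logarithmic Iitaka fibration.

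Suppose that $\bar\kappa=0$. Take a normal crossings compactification $(\overline U,D)$ dominating the projective closure of $X$. Then $D$ is the support of a nef and big divisor. So $D$ is connected and cannot be contracted to a point. The logarithmic minimal model program and abundance for surfaces give a birational morphism $\mu\colon\overline U\to F$, where $(F,\mu_*D)$ is divisorially log terminal and $K_F+\mu_*D\sim_\Q0$; see \cite{KM}. Here $\mu(D)$ is exactly the support of $\mu_*D$. Hence a nonconstant map from a smooth curve to $F\setminus\mu_*D$ lifts to $U$.

Pass to the index one cover of this pair. It is smooth along its boundary, since a singular point there would give a nonintegral coefficient in the different. Its other singularities are Du Val. The minimal resolution is therefore a smooth projective surface $Y$ with $K_Y+D_Y\sim0$, where $D_Y\ne0$ is the reduced preimage of $\mu_*D$. In particular, $Y$ has Kodaira dimension $-\infty$.

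If $Y\not\simeq\PP^2$, it has a ruling, and a general fibre meets $D_Y$ in at most two points. If $Y\simeq\PP^2$, then $D_Y$ is a cubic. We use its tangent lines if it is smooth, and the lines through a singular point otherwise. These also meet $D_Y$ in at most two points. This proves the first assertion.

An abelian surface is flow-connected. In the other cases, a finite base change and removal of a section, if needed, turn the family of curves into a one-dimensional group scheme $V\to T$. We obtain a nonzero algebraic flow on $U$, which we regard as defined over $k$. If two of its branches are independent at a general point, then $U$ is flow-connected.

Otherwise the branches define a single foliation of $U$ over $k$. Take a nonconstant function on $T$. The coefficients of its minimal polynomial over $k(U)$ are first integrals of the foliation, and they are not all constant. The field of first integrals is algebraically closed in $k(U)$. So it defines a rational map $U\dashrightarrow C$ with geometrically integral generic fibre. Blow up $U$ to make this map a morphism. A general fibre is then smooth and is dominated by a special curve. By the Riemann--Hurwitz formula, it is special.
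\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmKey}]
Let $U$ be a model of $X$, and fix a common dense open subset of $U$ and $X^\sm$. For large $S$, a point of this subset with coordinates in $R$ is $S$-integral on $U$, by the valuative criterion of properness. Conversely, if $R=\Hcal$, the coordinates of an $S$-integral point are holomorphic off $S$. Holomorphy at a place $a\in S$ is an open condition, and local solutions can be moved into the common open subset. Thus strong approximation for $U$ implies (A).

Suppose that $U$ is a curve. If it is special, Proposition \ref{PropLift} gives (A). Otherwise Proposition \ref{PropGrowth} gives (B), with $m_P=\infty$ at the points at infinity.

Now let $U$ be a surface as in Lemma \ref{LemClass}. If it is flow-connected, we again get (A). Otherwise consider $\pi\colon U\to C$. Let $m_P$ be the least multiplicity of a component of $\pi^*P$, with $m_P=\infty$ if the fibre is empty. This defines Campana's orbifold base $(C,\Delta)$. For large $S$, the image of an $S$-integral point either lies in $|\Delta|$ or is $\Delta$-integral. If $\deg(K_C+\Delta)>0$, Proposition \ref{PropGrowth} gives (B).

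Assume that $\deg(K_C+\Delta)\le0$. We prove strong approximation for $U$. Let $B^\circ\subseteq\Ccal$ be the open set that Proposition \ref{PropLift} provides for $\Ucal\to\Ccal$. Enlarge $S$ so that it is nonempty and the following conditions hold.
\begin{itemize}
\item The complement of $B^\circ$ is a finite disjoint union of curves $\overline P$, \'etale over $\C\setminus S$.
\item If $m_P<\infty$, then above each point of such a curve $\overline P$ there is a point of $\Ucal$ with analytic coordinates $(z,y,y')$ in which $\pi$ is $(z,y,y')\mapsto(z,y^{m_P})$.
\end{itemize}
The second condition follows from generic smoothness, applied to a component of least multiplicity.

Take $u_a\in U(K_a)$ for $a\in S$. We may assume that the points $\pi(u_a)$ lie in $B^\circ$. Use Lemma \ref{LemOrb} to choose $b$ very close to these points. Since $\pi$ is smooth at $u_a$, the fibre $U_b(K_a)$ has points close to $u_a$.

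The section $b$ is not contained in the complement of $B^\circ$. Together with $S$, the places where it meets that complement form a closed discrete set $S'$. At $a\in S'\setminus S$, the section $b$ meets some $\overline P$ with multiplicity divisible by $m_P$. Extracting an $m_P$-th root in the coordinates above gives a holomorphic local lift to $\Ucal$. Such lifts form an open subset of $U_b(K_a)$. Proposition \ref{PropLift}, applied with $S'$, now gives an $S$-integral point close to all the $u_a$.
\end{proof}

\section{Decidability and definability}\label{SecLogic}

\begin{lemma}\label{LemLocal}
Let $\Sigma(c)$ be a system with coefficients in $\Z[c_1,\dots,c_s,z]$, or a finite disjunction of such systems. The set of $c\in\C^s$ for which $\Sigma(c)$ is solvable in $R_a$ for every $a\in\C$ is constructible over $\Q$ and computable.
\end{lemma}

\begin{proof}
Put $z=a+t$. By Pas's theorem \cite{Pas}, quantifiers over the valued field can be eliminated in henselian fields of residue characteristic zero with an angular component map. The elimination is effective, since the theory is recursively axiomatized.

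Apply this to $\C((t))$. Solvability becomes a first-order condition on the valuations and leading coefficients of finitely many polynomials in $t$, whose coefficients lie in $\Z[c,a]$. Partition the space of pairs $(c,a)$ according to which of these coefficients vanish. On each part the valuations are fixed, and the leading coefficients are polynomials in $(c,a)$. Presburger arithmetic is decidable, so we are left with a first-order condition over $\C$. Quantify over $a$ and use effective quantifier elimination for algebraically closed fields.
\end{proof}

This also proves the decidability assertion of Theorem \ref{ThmHyp}.

\begin{proof}[Proof of Theorem \ref{ThmDef}]
We argue by induction on the largest dimension of the variety of $\Sigma(c)$ for $c\in T$, and then on $\dim T$. Systems of dimension at most one are always tame, and empty varieties need no treatment.

We may assume that $T$ is irreducible over $\Q$. The second induction allows us to remove proper closed subsets of $T$. We may also replace $T$ by a finite cover, because images of constructible sets are constructible and computable. Put $k=\overline{\Q(T)}$. Any finite amount of algebraic data over $k(z)$ can therefore be assumed to specialize to all $c\in T$. The system over $k(z)$ is tame, as $T$ contains a point generic over $\Q$.

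Decompose the variety over $k(z)$ into reduced irreducible components, and consider one component $X$. Solutions in any fixed proper closed subset of $X$ are handled by the first induction. This applies in particular to the singular locus.

Suppose that $X$ is not geometrically integral. Then a regular function $y$ on $X^\sm$ satisfies an equation $G(z,y)=0$, irreducible over $k$ and of degree greater than one in $y$. After shrinking $T$, its specializations have the same properties. They have no solution in $\Mcal$, so $X^\sm$ contributes nothing.

Suppose that $X$ is geometrically integral. If it is a point, (A) is trivial. Otherwise we find the data used in the proof of Theorem \ref{ThmKey}. For a curve, we compute a model and its Euler characteristic. For a surface, we enumerate all candidates for the data in Lemma \ref{LemClass}: either a model with flows and a finite list of spanning brackets, or a model with a fibration in special curves. Each candidate can be checked by elimination theory, and the lemma ensures that the search ends. For a fibration, we then compute $\Delta$.

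After shrinking $T$, these data specialize to data of the same kind, with the same genera and multiplicities. Hence the proof of Theorem \ref{ThmKey} gives the same alternative for all $c\in T$, and we know which one.

In case (A), the system has a solution in $X_c^\sm$ exactly when it has one locally at every place. The inequations cause no difficulty, since they are preserved by approximation at a single place. Lemma \ref{LemLocal} computes the corresponding set of parameters.

In case (B), the proof of Proposition \ref{PropGrowth} uses only finitely many algebraic data. They are the charts, the derivation $\delta_0$ or the curves $Y$, the functions $\rho$ and their expressions \eqref{EqRho}, the integral equations in Lemma \ref{LemJet}, and the relations giving \eqref{EqHeights}. These exist over $k(z)$ and can be found by enumeration. After shrinking $T$, they remain valid under specialization. Moreover, we can take $S$ to be the zero set of one computable polynomial in $(c,z)$ whose specializations are nonzero. The bound $e$ is computed from the degrees of these data. So we obtain $e$, $X^\circ$ and $g$ that work for all $c\in T$.

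Shrinking $X^\circ$, write $g=g_1/g_0$, with $g_0,g_1$ polynomials and $g_0$ invertible on $X^\circ$. The complement of $X^\circ$ is handled by induction. Every solution in $X_c^\circ$ satisfies an additional equation
$$
A_0(z)\,g_1(x)=A_1(z)\,g_0(x),
$$
where $A_0,A_1\in\C[z]$ have degree at most $e$ and are not both zero. Regard their coefficients as new parameters. Since $g\notin K$ on the geometrically integral variety $X_c$, this equation lowers the dimension for every value of the parameters. Apply the induction hypothesis to the enlarged system, and project to $T$.

The last assertion of the theorem follows from quantifier elimination over $\C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmDec}]
The first assertion is Theorem \ref{ThmDef} without parameters. Every system in two unknowns is tame, which gives (i).

For (ii) and (iii), let $X\subseteq\A^3$ be an irreducible surface of degree $d$ over $\overline K$. Let $Y$ be a resolution of its projective closure on which the reduced boundary $D$ has normal crossings. Let $H$ be the pullback of a general plane. Then $H$ is a smooth curve of genus at most $(d-1)(d-2)/2$, with $H^2=d$ and $D\cdot H\le d$. Adjunction gives
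$$
K_Y\cdot H\le d(d-4),\qquad (K_Y+D)\cdot H\le d(d-3).
$$
The divisor $H$ is nef and big. Hence $K_Y+D$ is not big for $d\le3$, and $K_Y$ is not big for $d\le4$. The equations in (ii) and (iii) are therefore tame, except for the zero equation, which is trivially solvable.
\end{proof}

\end{document}
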